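# Driven lattice gas with nearest-neighbor exclusion: exact jamming threshold under shear-like drive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact results for the stationary states of the lattice gas with nearest-neighbor exclusion, under a hopping bias that grows linearly across the flow. Simulations of this model indicated ergodic flow up to a density of about 0.33, and jamming above it. We prove that on an $L\times L$ lattice with rigid walls the threshold is exactly $N_c=3L/2-1$ particles. With fewer particles the dynamics is ergodic. With $N_c$ or more, every initial configuration jams with probability one, and the net current is then exactly zero. The stationary jamming density thus vanishes as $3/(2L)$, and the flowing states seen in simulations are transient. The whole current profile vanishes in mean square as $L\to\infty$, while any density profile can occur. Jamming is also inevitable with periodic boundaries, at every density $0<\rho<1/2$ once $L$ is large. Under a uniform maximal drive, the final state has perfect sublattice order at all these densities.

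## I. Introduction

The lattice gas with nearest-neighbor exclusion (NNE) describes hard squares on the square lattice. In equilibrium, one sublattice becomes preferentially occupied above a density $\rho\simeq0.37$. Biasing the hopping along one axis turns the model into a driven diffusive system.

Dickman [1] simulated a uniform drive. At maximal bias he found ordering at $\rho\simeq0.263$ and, on large lattices, jamming only above $\rho\simeq0.32$. He noted that frozen configurations exist at very low density, and left open whether there is a sharp jamming transition. Szolnoki and Szabó [2] studied a version with diagonal hops.

Potiguar and Dickman [3] introduced a shear-like drive, in which a particle in row $y$ attempts a hop to the right with probability

$$P_r(y)=\frac14\left(1+\frac{y-1}{L-1}\right).\tag{1}$$

For $L=100$ they reported ordering at $\rho\simeq0.298$, in a regime that they described as ergodic and unjammed. Above $\rho\simeq0.33$ they found jamming and a reversal of the density profile. Later work treated a half-driven ladder [4] and a half-driven square lattice [5]. To our knowledge, all existing values of the jamming density are estimates from simulation.

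Our aim is to find the stationary jamming threshold exactly. For the drive (1) with $L=100$ it is 149 particles, or $\rho=0.0149$. The existence of frozen configurations does not decide this question, since in equilibrium they exist but can never be formed. The main task is to show that under the drive a jam can be reached from *every* configuration.

We use several earlier ideas. Frozen cages of undriven hard squares, and their relation to bootstrap percolation, were studied by Ertel, Froböse, Jäckle and Knödler [6]. Detecting frozen particles by emptying a sublattice is known from token sliding [7]. Our plaquette flip is a one-way version of the square solitaire move, whose reversible orbits in the plane were analyzed by Salo and Schabanel [8]. Teomy and Shokef [9] showed that irreversible moves can produce jams in Kob–Andersen models. The bound on the current profile adapts Holley's entropy method [10]. No theorem from these works is assumed.

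Section II defines the model and its elementary moves. Section III contains the results and their proofs, and Section IV discusses their scope.

## II. Model and elementary moves

Let $L=2h\ge8$ be even. There are $N=\rho L^2$ particles, no two on equal or adjacent sites. A randomly chosen particle attempts a hop to the right, left, up or down with probabilities $P_r(y)>0$, $P_l(y)=1/2-P_r(y)$, $1/4$ and $1/4$. The hop succeeds if exclusion is respected. One time unit consists of $N$ attempts.

The $x$ direction is periodic. In the $y$ direction we take either walls, which confine particles to $1\le y\le L$, or periodic boundaries (the torus). The profile used on the torus in Ref. [3] is

$$P_r(y)=\begin{cases}\frac14\left(1+\frac{y-1}{h-1}\right),&y\le h,\\[2pt] \frac14\left(1+\frac{L-y}{h}\right),&y>h.\end{cases}\tag{2}$$

A row is *one-way* if $P_l(y)=0$, and *two-way* otherwise. Each of the profiles (1) and (2) has exactly one one-way row. A hop is *permitted* if its attempt probability is positive and it does not cross a wall. One configuration *leads to* another if a sequence of successful hops takes the first to the second.

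The sublattices are $A$ ($x+y$ even) and $B$, and the order parameter is $\phi=(N_A-N_B)/N$. We write $j(y)$ for the stationary net rate of rightward hops per site of row $y$.

A particle at $s$ is blocked from hopping right precisely by particles at $s+(1,\pm1)$ and $s+(2,0)$. We call these its right *successors*, and define successors in the other directions by rotation. Thus **a particle is blocked only by particles on its own sublattice**.

A horizontal (vertical) *chain* is a sequence of particles, each a right (upward) successor of the previous one. A *ring* is a closed horizontal chain. A *barrier* is a vertical chain from row 1 to row $L$ or, on the torus, a closed vertical chain.

A nonempty set of particles is *rigid* if every permitted hop of each member is blocked by another member. Its members never move. A configuration is *jammed* if it contains a rigid set, and *fluid* otherwise. The part of a rigid set on either sublattice is rigid if nonempty. Following successors shows that this part contains a barrier and a ring.

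We use five elementary facts.

**(i) Shifts.** Suppose a set of particles on one sublattice contains all right successors of its members, and no ring. Then its members can all hop right, successors first. The same holds in the other directions, provided the hops are permitted.

**(ii) No crossing.** Draw a chain as a polygonal line. Chains on different sublattices cannot meet, and no other particle can hop onto or across a chain, since this would violate exclusion. With walls, a barrier on one sublattice therefore excludes a ring on the other.

**(iii) Creation.** Just after a hop, the way back is unblocked. Hence a horizontal hop cannot create a ring, and a vertical hop cannot create a barrier. Only a right hop in a one-way row can jam a fluid configuration.

**(iv) Emptying.** In a fluid configuration either sublattice can be emptied, with one hop per particle. Indeed, the particles still on it never form a rigid set, so one of them can hop.

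**(v) Reversal.** Running all hops backward gives the *mirror dynamics*, which is the image of the model under $x\to-x$. All our results apply to it.

Call a configuration *gapped* if all particles lie on one sublattice and, in addition, row $L$ is empty (walls) or two adjacent rows are empty (torus).

**Lemma 1.** *Fix $N$. On the torus, any gapped configuration leads to any other. With walls this holds for configurations on the same sublattice, and for both sublattices if $N\le(h-1)(L-1)$.*

*Proof.* Number the rows so that the gap is at the top. Let $s=(x,y)$ be occupied, and let $s'=s+(1,\pm1)$ be a vacant site outside the gap. By (i), we can raise all particles in rows above $y$.

- If $s'=s+(1,1)$, move the particle at $s$ up and then right. Then lower the raised particles.
- If $s'=s+(1,-1)$, also raise the other particles of row $y$. Move the particle at $s$ right, and lower it together with all raised particles.

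In both cases the only net change is $s\to s'$. The edges $s\to s+(1,\pm1)$ form a strongly connected graph on the sublattice sites outside the gap. Any particle can be transferred to any vacancy by advancing the particles along a directed path between them, foremost first. This proves the claim for a fixed gap and sublattice.

On the torus, lowering the row just above the gap twice moves the gap by one row, and raising all particles changes the sublattice. With walls and $N\le(h-1)(L-1)$, we can leave two adjacent columns empty. There is then no ring, and a shift to the right changes the sublattice. ∎

## III. Results

### A. Stationary global properties

**Theorem 1.** *Consider the drive (1) with walls, and put $N_c=3L/2-1$.*

*(a) If $N<N_c$, every configuration leads to every other.*

*(b) If $N\ge N_c$, the system jams with probability one from every initial configuration. Thereafter the net horizontal displacement of each particle stays below $2L$ in absolute value. Every stationary distribution satisfies*

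$$\sum_{y=1}^L j(y)=0.\tag{3}$$

*Part (b) holds for any profile in which row $L$ is one-way.*

The proof rests on two lemmas.

**Lemma 2.** *With walls, if no row other than $L$ is one-way, every rigid set has at least $3L/2-1$ particles.*

*Proof.* We may take the rigid set $F$ to lie on one sublattice. It contains a barrier, so it has $g\ge1$ particles in row 1. Let their cyclic spacings be $2k_1,\dots,2k_g$, with $\sum_i k_i=h$, and put $k=\max_i k_i$. Then $g+k\le h+1$.

Consider consecutive members in row 1, and choose the origin so that they are $(0,1)$ and $(2k_i,1)$. We claim that, for $0\le t\le k_i-1$, the members of $F$ in row $1+t$ with $t\le x\le2k_i-t$ are exactly the two end sites.

This holds for $t=0$. Assume it up to some $t\le k_i-2$. The only possible right successor of $(t,1+t)$ is $(t+1,2+t)$, which must therefore belong to $F$. The left hop at the other end forces $(2k_i-t-1,2+t)\in F$ in the same way. A member between these two would have no downward successor. This proves the claim.

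Rows $1,\dots,k$ therefore contain at least $g+\sum_i2(k_i-1)=L-g$ members.

Let $n_y$ count the members in row $y$. Suppose that $n_y=0$ for some $y>k$. The barrier gives $y<L$ and $n_{y+1}\ge1$. If $n_{y+1}=1$, that particle's right successor lies in row $y+2$. Row $y+1$ is then two-way, so the particle also has a left successor in row $y+2$, and $n_{y+2}\ge2$.

Scanning upward, we can thus divide rows $k+1,\dots,L$ into blocks of one, two or three rows, each with at least as many members as rows. Hence

$$|F|\ge(L-g)+(L-k)\ge 2L-h-1=3L/2-1.\qquad∎$$

**Lemma 3.** *For any profile and either boundary condition, a fluid configuration with all particles on one sublattice leads to a gapped configuration.*

Lemma 3 is proved in Sec. III C for walls and in Sec. III D for the torus.

*Proof of Theorem 1.* (a) By Lemma 2, all configurations are fluid. By (iv) and Lemma 3, each leads to a gapped one. The same argument for the mirror dynamics shows that each can be reached from a gapped one. Since $N\le(h-1)(L-1)$, Lemma 1 completes the proof.

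(b) Consider the set

$$F_*=\{(t,L-t):0\le t\le L-1\}\ \cup\ \{(L-1+t,1+t):1\le t\le h-1\}.$$

It descends diagonally from the upper wall, reflects at the lower wall, and ends against its own first leg at $(h-1,h+1)$. It has $N_c$ members.

All but two members have a pair of opposite diagonal neighbors in $F_*$, which block all four hops. The member $(L-1,1)$ is held by the wall and its two upper neighbors. The tip $(0,L)$ is blocked to the right and below by $(1,L-1)$, and its other hops are not permitted. So $F_*$ is rigid.

Start from any fluid configuration and empty $B$. The result is either jammed or, by Lemma 3, leads to a gapped configuration. Translating the origin by one column if necessary, we may take the latter to lie on $A$.

Since $N\ge N_c$, Lemma 1 takes us to a gapped configuration containing $F_*\setminus\{(0,L)\}$ and a particle at $(-1,L-1)$. That particle hops up and then right, completing $F_*$.

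The jammed configurations thus form a closed set that is accessible from every state of a finite Markov chain. It is entered with probability one and carries every stationary distribution.

A jam contains an immobile barrier, whose horizontal extent is at most $L-1$. Unroll the $x$ direction. By (ii), each other particle stays between two consecutive copies of the barrier. This gives the displacement bound, and hence Eq. (3). ∎

### B. Density and current profiles

Equation (3) would allow large opposite currents in different rows. We now exclude this.

**Theorem 2.** *For the drive (1) with walls, or (2) on the torus, every stationary distribution obeying Eq. (3) satisfies*

$$\frac1L\sum_{y=1}^L j(y)^2\le 2L^{-2/3}\ln(2L).\tag{4}$$

*Proof.* For a two-way row put $E(y)=\ln[P_r(y)/P_l(y)]\ge0$. We first show that, for every interval $I$ of two-way rows,

$$\sum_{y\in I}\left[4j(y)^2-E(y)j(y)\right]\le2.\tag{5}$$

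Let $\mu$ be the stationary law of the configuration $\zeta$ in $I$ and its adjacent rows. Let $m$ be a hop along a specified directed bond that changes $\zeta$ to $m\zeta$. Write $c_m$ for its attempt probability, $\Phi_m(\zeta)\le c_m\mu(\zeta)$ for its stationary flux out of $\zeta$, and $f_m=\sum_\zeta\Phi_m(\zeta)$. Stationarity gives

$$\sum_m\sum_\zeta\Phi_m(\zeta)\ln\frac{\mu(\zeta)}{\mu(m\zeta)}=0,$$

where terms with zero flux are omitted. By the log-sum inequality, the contribution of $m$ is at least $f_m\ln[f_m/(c_mq_m)]$, with $q_m=\sum_\zeta\mu(m\zeta)$. The map $\zeta\mapsto m\zeta$ is injective, so $q_m\le1$.

If both ends of $m$ lie in $I$, the reverse hop $\bar m$ is possible whenever the strip is in the state $m\zeta$. Hence $q_m\le f_{\bar m}/c_{\bar m}$. With $J=f_m-f_{\bar m}$, the pair contributes at least

$$J\ln\frac{f_m}{f_{\bar m}}-J\ln\frac{c_m}{c_{\bar m}}\ \ge\ 4J^2-J\ln\frac{c_m}{c_{\bar m}}.$$

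Here we used $(p-q)\ln(p/q)\ge2(p-q)^2/(p+q)$ and $f_m+f_{\bar m}\le1/2$. Vertical pairs therefore contribute nonnegative amounts. By convexity, the horizontal pairs of row $y$ contribute at least $L(4j^2-Ej)$.

Each remaining hop contributes at least $-c_m/e$. These hops have an end in one of the two adjacent rows, so their $c_m$ sum to at most $3L$. Since $3/e<2$, Eq. (5) follows.

Now put $\delta=L^{-1/3}$ and $w(y)=1/\max\{E(y),\delta\}$ on the two-way rows. Each set $\{w>s\}$ is an interval (a cyclic one on the torus). Integrating Eq. (5) over $0<s<1/\delta$ gives

$$4\sum wj^2\le\frac2\delta+\sum wEj,$$

with sums over two-way rows. The one-way row has $j\ge0$, so Eq. (3) gives $\sum j\le0$. Thus

$$\sum wEj\le\sum(wE-1)j\le\sum_{E<\delta}|j|\le\sum_{E<\delta}\left(2wj^2+\frac\delta8\right).$$

Since $E\ge2(4P_r-1)$, at most $\delta L/2+2$ rows have $E<\delta$. Consequently

$$2\sum wj^2\le\frac2\delta+\frac{\delta^2L}{16}+\frac\delta4\le3L^{1/3}.$$

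Finally, $w\ge1/\ln(2L)$, and the one-way row has $j^2\le1/4$. This yields Eq. (4). ∎

The stationary density profile, by contrast, is not determined by $\rho$.

**Proposition 1.** *Consider the drive (1) with walls. Let $r:[0,1]\to[0,1/2]$ be continuous, with mean $\rho\in(0,1/2)$, and let $N=\lfloor\rho L^2\rfloor$. For large $L$, every configuration without a barrier leads to a jam in which all but $O(L)$ particles are immobile and lie on one sublattice. The jams can be chosen so that their coarse-grained density profiles converge to $r(y/L)$.*

*Proof.* Choose $A$ sites in row 1 with spacings between $\sqrt L$ and $2\sqrt L$. From each, fill the up-left diagonal as far as row $L$. From each, also fill the up-right diagonal as far as its last meeting, below row $L$, with one of those up-left diagonals.

This mesh has $O(L^{3/2})$ particles and is rigid for the same reasons as $F_*$. Except within $O(\sqrt L)$ rows of the walls, it divides $A$ into rectangles of diameter $O(\sqrt L)$. Filling a rectangle completely preserves rigidity. Fill rectangles with local area fraction $2r(y/L)+o(1)$ until only $O(L)$ particles remain, and put these in one further rectangle.

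Replacing each particle $(x,L)$ by one at $(x-1,L-1)$ gives a gapped configuration. It leads to the jam by one upward and one right hop per tip. It is accessible by Lemma 1 and Step 1 of Sec. III C. ∎

Accumulation on the low-drive side and accumulation on the high-drive side are therefore both possible final outcomes at every density, with $|\phi|=1-O(1/L)$.

### C. Ordering and jamming

To prove Lemma 3 we follow the vacancies. Join two vacant $A$ sites if they are diagonal neighbors. With walls, include the $A$ sites of rows $0$ and $L+1$ as permanently vacant *ghost* sites. The four neighbors of a $B$ site form its *plaquette*, a 4-cycle with top, bottom, left and right corners. The plaquette of a $B$ particle is vacant. We need two tools.

*Flips.* Let all particles be on $A$. Suppose a simple vacant path passes through three consecutive corners of a plaquette, the middle one being the top, bottom or right corner. We can reroute the path through the opposite corner. If that corner is occupied, its particle crosses the plaquette by two downward, upward or right hops, respectively. We use flips only when the two exchanged corners are real sites.

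*Exits.* Suppose $B$ is occupied but has no closed horizontal or vertical chain. Take a connected component of the $B$ particles under the successor relations, and let $Y$ be the union of their plaquettes.

Some member has no upward successor; call the site above it $e_u$. Define $e_d$ and $e_r$ in the same way for the downward and right directions. Each of these three *exits* lies on only one plaquette of $Y$. They are therefore distinct, and $Y$ stays connected when any one of them is deleted. An exit that is not a ghost can be filled by a hop from $B$.

*Proof of Lemma 3 with walls.*

**Step 1: a configuration without a barrier leads to a gapped one.** Make downward hops until none is possible. Every particle is now joined to row 1 by a vertical chain. By (iii) there is still no barrier, so row $L$ is empty.

The sublattices cannot both contain rings, since a chain from the upper ring to row 1 would meet the lower ring. Shift the particles of a sublattice without a ring to the right. The result is gapped.

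**Step 2: a vacant path between the walls.** Start with a fluid configuration on $A$. Empty $A$, but stop if $B$ acquires a ring or a barrier. By (iii), it cannot acquire both at once.

If $B$ has a ring, then by (ii) neither sublattice has a barrier, and Step 1 applies. Otherwise $B$ has no ring, and either $B$ has a barrier or $A$ is empty. In both cases a simple vacant path $\gamma$ runs from row 0 to row $L+1$.

We return the $B$ particles one at a time, keeping such a path. If a real exit lies off $\gamma$, fill it. Otherwise order the three exits along $\gamma$, counting a ghost $e_d$ as first and a ghost $e_u$ as last. The middle exit is real. Reroute the path from the first exit to the last through $Y$, avoiding the middle one; a ghost exit serves as a new endpoint. Then fill the middle exit.

In the end all particles are on $A$, and a vacant path of real sites joins rows 1 and $L$.

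**Step 3: straightening the path.** Among all such paths in reachable configurations on $A$, choose a shortest one. Subject to this, maximize the sum of its heights. An interior local minimum of the height could be flipped upward, so there is none. The path thus has one site $x(y)$ in each row.

A local maximum of $x(y)$ can be flipped two columns to the left. This includes the endpoints, where a ghost supplies the third corner. In the unrolled lattice, choose a diagonal $x'(y)=x_0-L+y$ on $A$ with $x'\le x$. Among the rows where $x>x'$, one with the largest $x$ is a local maximum. Repeated flips therefore make this diagonal vacant.

**Step 4: opening the gap.** Consider the triangle

$$\{(x_0-t-2i,\ L-t):\ t\ge0,\ i\ge1,\ t+i\le h-1\}.$$

Its right side borders the vacant diagonal, so its particles can be shifted right by (i). They can then all be lowered. The triangle and the diagonal together contain every $A$ site of row $L$, so that row is now empty. ∎

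A jam selects a sublattice. By (ii), its barrier excludes rings, and hence rigid sets, from the other sublattice. Under a uniform maximal drive the selection is complete.

**Theorem 3.** *With walls, let every row be one-way and let $N\ge3L/2-1$. From every initial configuration, the system reaches with probability one a configuration in which no particle can move and $|\phi|=1$.*

*Proof.* By Theorem 1(b), each recurrent class has an immobile barrier, say on $A$. A right hop that is possible in this class would occur infinitely often. Since there are no left hops, this contradicts the displacement bound.

Every particle therefore has a right successor. If $B$ were occupied it would contain a ring, contradicting (ii). So $B$ is empty throughout the class. Any hop would occupy $B$, so none is possible. ∎

### D. Boundary effects

The set $F_*$ rests on the walls, but inevitable jamming does not depend on them. On the torus a completely filled diagonal is both a ring and a barrier. By (iii) it can never be created, so we exclude it from the initial state.

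**Theorem 4.** *On the torus, suppose that at least one row is one-way and that*

$$5L/2-1\le N\le L^2/2-5L.$$

*Every initial configuration without a filled diagonal jams with probability one. Thereafter all displacements are bounded and Eq. (3) holds. If every row is one-way, the system ends in a configuration in which no particle can move and $|\phi|=1$.*

For $L=100$ the range is $0.0249\le\rho\le0.45$. The theorem covers the profile (2), and the maximal-bias cases of the uniform [1] and half-driven [5] models with nearest-neighbor hops.

*Proof of Lemma 3 on the torus.* A closed walk has winding $(a,b)$ if its unrolled displacement is $(aL,bL)$. Call it *nondiagonal* if $|a|\ne|b|$.

**Step 1: a nondiagonal vacant walk.** Start with a fluid configuration on $A$. Empty $A$, but stop just before $B$ would acquire a ring or a barrier. If this never happens, $A$ ends empty and has vacant walks of every winding.

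Otherwise, the chain about to close is not a filled diagonal, so it is nondiagonal. Consecutive plaquettes along it share vacant corners, and the three vacant corners of the plaquette about to be entered are connected. There is thus a vacant closed walk with the same winding.

Let $\mathcal R$ be the set of configurations reachable from here that have no ring or barrier on $B$. We define *good* walks in one of two ways.

- If some member of $\mathcal R$ has a vacant closed walk with $a+b$ odd, move to that member and call such walks good.
- Otherwise, call the nondiagonal walks good.

In the second case, the vacant closed walks in any one member of $\mathcal R$ have parallel windings. Indeed, two nonparallel walks lie in one component, all of whose faces are discs, and this component carries every winding.

In both cases good walks are nondiagonal. Moreover, if the windings of several vacant closed walks add up to a good winding, one of the walks is good. In particular, a shortest good walk is simple.

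**Step 2: returning the $B$ particles.** Let $\gamma$ be a simple good walk. If an exit lies off $\gamma$, fill it. Otherwise the exits cut $\gamma$ into three arcs. Close each arc by a path in $Y$ that avoids the third exit.

These three closed walks, together with the closed walk formed by the three paths in $Y$, have windings that add up to that of $\gamma$. The fourth walk can be diverted around the plaquette of $e_u$ so as to avoid $e_u$. Hence some good walk avoids an exit, which we fill. Repeating this returns all particles to $A$.

**Step 3: straightening the walk.** Choose a shortest good vacant walk among all reachable configurations on $A$. Flips preserve its length and winding, so it remains simple under flips.

If it has both leftward and rightward steps, split it into maximal runs with a common horizontal direction. Within a run, a downward step followed by an upward one is a bottom corner, and a flip exchanges the two steps. Finitely many flips remove all such corners. Where runs meet, the vertical direction cannot change, since the walk would backtrack. All steps then have the same vertical direction.

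In either case the walk uses only two perpendicular step types, with a common horizontal or a common vertical direction. Flips at bottom or right corners, respectively, sort it into two straight legs. Their lengths $h|a+b|$ and $h|a-b|$ are at least $h$. The $h$ steps on each side of a corner already form a closed walk. By simplicity, both legs have length $h$, and the winding is $(1,0)$ or $(0,1)$ up to sign.

**Step 4: opening the gap.** Use diagonal coordinates $[u,v]=s_0+u(1,1)+v(1,-1)$, with origin $s_0\in A$. The periods are $[h,h]$ and $[h,-h]$.

If the winding is $(0,1)$, put the right corner of the walk at $[h,h-1]$. The rectangle $0\le u\le h$, $0\le v\le h-1$ does not overlap itself on the torus, and its two right sides are vacant. Shift its particles right and then down. The sides $v=0$ and $u=h$ are now vacant, and they form a closed walk of winding $(1,0)$.

We thus have a vacant walk of winding $(1,0)$ with one site per column. Flip its highest sites downward until it occupies two adjacent rows. These rows are then empty. ∎

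*Proof of Theorem 4.* Put the origin $[0,0]$ in a one-way row. Let $F$ be the union of four segments:

$$\begin{aligned}&[u,0],\quad 0\le u\le h+2; &\qquad &[0,v],\quad 0\le v\le h;\\ &[2,v],\quad 0\le v\le h+2; &\qquad &[u,2],\quad 2\le u\le2h.\end{aligned}$$

Every endpoint except $[0,0]$ is interior to another segment. This is clear for $[2,0]$ and $[2,2]$. For the others it follows from

$$[h+2,0]\equiv[2,h],\quad [0,h]\equiv[h,0],\quad [2,h+2]\equiv[h+2,2],\quad [2h,2]\equiv[0,2].$$

The tip $[0,0]$ is blocked to the right, above and below by $[1,0]$ and $[0,1]$. Thus $F$ is rigid. It has $5h-1$ members.

Place the remaining particles on $A$, off the seven diagonals $v=-1,0,1,2$ and $u=0,1,2$. Each diagonal has $L$ sites, so the bound on $N$ leaves enough room. Call this jammed configuration $\eta$.

We show that $\eta$ is fluid for the mirror dynamics. Initially, the line $v=-1$ is occupied only at $u=h,h+2$. The line $v=1$ is occupied only at $u=0,2,h+2$, and the line $u=1$ only at $v=0,h,h+2$. The following hops are therefore unblocked when made in order:

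1. $[u,0]$ to the left, for $u=0,\dots,h-1$;
2. $[h,0]$ and $[h+1,0]$ downward;
3. $[0,v]$ upward, for $v=1,\dots,h-1$;
4. $[2,v]$ to the left, for $v=1,\dots,h+1$;
5. $[u,2]$ to the left, for $u=3,\dots,2h-1$.

These hops move all of $F$. The remaining $A$ particles avoid a diagonal in each direction, so they contain no barrier and can all be raised. Every particle has now moved, so $\eta$ has no rigid set for the mirror dynamics.

By Lemma 3 and (v), some gapped configuration leads to $\eta$. By Lemma 1, all of them do. Together with (iv) and Lemma 3, this makes a jam accessible from every configuration, so jamming has probability one.

Since no diagonal is filled, a barrier has $|a|<|b|$ and a ring has $|b|<|a|$. The unrolled copies of an immobile barrier and an immobile ring therefore cut the plane into bounded cells. This bounds all displacements and gives Eq. (3). The same inequalities show that every barrier meets every ring, so the proof of Theorem 3 applies unchanged. ∎

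## IV. Conclusions

For the sheared NNE gas with walls, ergodicity holds exactly up to $N=3L/2-2$. One more particle makes permanent jamming certain. The stationary jamming density is therefore $3/(2L)-1/L^2$. At any fixed density $0<\rho<1/2$, a sufficiently large system has no stationary state with a net current. On the torus the same holds in the absence of a filled diagonal. For the uniform maximal drive, the stationary ordering density also tends to zero. This settles, for stationary states at maximal bias, the question about a jamming transition raised in Ref. [1].

Permanent jamming requires a one-way row. Without one, (iii), (iv) and Lemmas 1 and 3 show that the fluid configurations form a single ergodic class. This holds for all $N$ on the torus and for $N\le(h-1)(L-1)$ with walls, and it includes the equilibrium dynamics. The loss of current is nevertheless continuous. If $P_l(L)=0$ in Theorem 1(b) is replaced by $\varepsilon$, the stationary net current tends to zero with $\varepsilon$ at fixed $L$, because limits of stationary distributions are stationary.

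Our results take the long-time limit first. They show that the features observed near $\rho=0.298$ and $0.33$ in Ref. [3] are not stationary transitions of a flowing system. They do not estimate the lifetime of the flowing regime, which may be extremely long at low density, or decide whether that regime has a sharp transition of its own. For the shear drive we have proved that ordered jams are accessible at every density, but not that all jams are macroscopically ordered.
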